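# A short proof of the fiber criterion for flatness without finiteness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hai, Nguyen and dos Santos proved a fiber criterion for the flatness of an arbitrary module over an arbitrary algebra over a noetherian ring. We prove its strongest form in half a page, using only the elementary properties of $\mathrm{Tor}_1$. The proof shows that one of the two Tor-vanishing hypotheses in their criterion is redundant. We also shorten the proof of their application to affine group schemes.

## 1. Known results and what is new

Rings are commutative. Throughout, $R$ is a noetherian ring, $A$ is any $R$-algebra and $M$ is any $A$-module.

Let $\mathfrak p$ be a prime of $R$ with residue field $k(\mathfrak p)$, and write $X(\mathfrak p)=X\otimes_R k(\mathfrak p)$. For an $A$-module $X$ killed by $\mathfrak p$, put

$$t(X)=\{x\in X: sx=0\text{ for some }s\in R\smallsetminus\mathfrak p\},\qquad X_{\rm tf}=X/t(X).$$

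We call $X$ *torsion-free* if $t(X)=0$. Note that $(A/\mathfrak pA)_{\rm tf}$ is a quotient ring of $A$. We say that $M$ has *flat fibers* if $M(\mathfrak p)$ is flat over $A(\mathfrak p)$ for every $\mathfrak p\in\operatorname{Spec}R$.

Grothendieck's fiber criterion [EGA, 11.3.10] requires finiteness conditions. Hai, Nguyen and dos Santos [HNS] proved the following criteria for arbitrary $M$.

**Theorem A** ([HNS, Theorem 1.1]). *If $A$ and $M$ are flat over $R$ and $M$ has flat fibers, then $M$ is flat over $A$.*

**Theorem B** ([HNS, Theorem 1.2]). *The module $M$ is flat over $A$ if and only if it has flat fibers and, for every prime $\mathfrak p$ of $R$,*

$$\mathrm{Tor}_1^A(M,A/\mathfrak pA)=\mathrm{Tor}_1^A\big(M,(A/\mathfrak pA)_{\rm tf}\big)=0.$$

**Theorem C** (the remaining case of [HNS, Theorem 4.1]). *If $A$ is noetherian, $M$ has flat fibers, and $\mathrm{Tor}_1^A(M,A/\mathfrak pA)=0$ for every prime $\mathfrak p$ of $R$, then $M$ is flat over $A$.*

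Theorem A is a special case of Theorem B. It was also proved by Barthel, Benson, Iyengar, Krause and Pevtsova [BBIKP, Lemma 3.1]. The only earlier proof of Theorems B and C that I know is the one in [HNS].

We obtain all three from a single short argument, which proves a stronger statement.

**Theorem 1.** *Suppose that $M$ has flat fibers and that, for each prime $\mathfrak p$ of $R$, at least one of the following holds:*

* **(a)** $\mathrm{Tor}_1^A\big(M,(A/\mathfrak pA)_{\rm tf}\big)=0$;
* **(b)** $\mathrm{Tor}_1^A(M,A/\mathfrak pA)=0$, *and a single element of $R\smallsetminus \mathfrak p$ kills $t(A/\mathfrak pA)$.*

*Then $M$ is flat over $A$.*

Thus the hypothesis $\mathrm{Tor}_1^A(M,A/\mathfrak pA)=0$ can be deleted from Theorem B. In Theorem C, the noetherian hypothesis on $A$ can be weakened to bounded torsion.

The main contribution is the proof in §2, which §3 compares with the earlier one. In §4 we prove the third theorem in the introduction of [HNS], on group schemes.

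## 2. The proof

Put $T(X)=\mathrm{Tor}_1^A(M,X)$. We use only the following standard facts. The module $M$ is flat if and only if $T=0$. The functor $T$ is $A$-linear and commutes with direct sums and directed unions. A short exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence

$$T(X')\to T(X)\to T(X'')\to M\otimes_AX'\to M\otimes_AX .$$

**Proof of Theorem 1.** Suppose $T\neq0$. Among the $A$-modules $N$ with $T(N)\ne0$, choose one whose annihilator $\mathfrak p=\operatorname{ann}_RN$ is maximal under inclusion. Then $\mathfrak p\neq R$, and

$$T(X)=0\quad\text{whenever $X$ is killed by $\mathfrak p$ and by some }s\in R\smallsetminus\mathfrak p. \tag{1}$$

*Step 1: $\mathfrak p$ is prime.* Let $s\in R\smallsetminus\mathfrak p$, and let $N[s]$ be the kernel of $s$ on $N$. By (1), $T(N[s])=0$. The sequence $0\to N[s]\to N\to sN\to0$ therefore gives $T(sN)\neq0$. By maximality, $\operatorname{ann}_R(sN)=\mathfrak p$. In other words, $rs\in\mathfrak p$ implies $r\in\mathfrak p$.

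*Step 2: one exact sequence.* Let $X$ be killed by $\mathfrak p$ and torsion-free, and let $s\in R\smallsetminus\mathfrak p$. By (1), $T(X/sX)=0$. So $0\to X\xrightarrow{s}X\to X/sX\to0$ gives an exact sequence

$$T(X)\xrightarrow{\ s\ }T(X)\longrightarrow 0\longrightarrow M\otimes_AX\xrightarrow{\ s\ }M\otimes_AX. \tag{2}$$

*Step 3: $T(B_{\rm tf})=0$, where $B=A/\mathfrak pA$.* Under (a) this is the hypothesis. Under (b), let $s\notin\mathfrak p$ kill $t(B)$. Multiplication by $s$ on $B_{\rm tf}$ factors through $B$, and $T(B)=0$. Hence $s$ acts as zero on $T(B_{\rm tf})$. By (2) it also acts surjectively, so $T(B_{\rm tf})=0$.

*Step 4: the contradiction.* The module $t(N)$ is the directed union of the $N[s]$ with $s\notin\mathfrak p$. So $T(t(N))=0$, and hence $T(N_{\rm tf})\ne0$.

Being torsion-free, $N_{\rm tf}$ is killed by $t(B)$. So there is an exact sequence $0\to U\to F\to N_{\rm tf}\to0$ with $F$ free over $B_{\rm tf}$. By Step 3, $T(F)=0$, and therefore

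$$T(N_{\rm tf})\cong\ker\,(M\otimes_AU\to M\otimes_AF).$$

After inverting $R\smallsetminus\mathfrak p$, this map becomes

$$M(\mathfrak p)\otimes_{A(\mathfrak p)}U_{\mathfrak p}\to M(\mathfrak p)\otimes_{A(\mathfrak p)}F_{\mathfrak p},$$

which is injective because $M(\mathfrak p)$ is flat over $A(\mathfrak p)$. So each element of the kernel is killed by some $s\notin\mathfrak p$. But $U\subset F$ is torsion-free, so by (2) every such $s$ acts injectively on $M\otimes_AU$. Hence $T(N_{\rm tf})=0$, a contradiction. ∎

**Proof of Theorem B.** Sufficiency is case (a). The conditions are necessary because a flat module has $T=0$ and stays flat after base change. ∎

**Proof of Theorem C.** The ideal $t(A/\mathfrak pA)$ is finitely generated, so one element of $R\smallsetminus\mathfrak p$ kills it. Case (b) applies. ∎

**Proof of Theorem A.** Consider the maps

$$M\otimes_R\mathfrak p\twoheadrightarrow M\otimes_A\mathfrak pA\to M .$$

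The composite is injective because $M$ is $R$-flat. So the second map is injective, which says that $T(A/\mathfrak pA)=0$. Since $A/\mathfrak pA$ is flat over $R/\mathfrak p$, it is torsion-free. Case (a) applies. ∎

**Example.** The torsion condition in (b) cannot be dropped. This was shown in [HNS, Example 6.2], and here is a shorter example. Take $R=\mathbb Z$ and $A=\mathbb Z\oplus J$, where $J=\mathbb Q/\mathbb Z$ is an ideal of square zero. Let $M=A/J=\mathbb Z$.

Since $J$ is torsion and divisible, $M(\mathfrak p)=A(\mathfrak p)$ for every $\mathfrak p$. Since $M$ is $\mathbb Z$-flat, $T(A/\mathfrak pA)=0$ for every $\mathfrak p$, as in the proof of Theorem A. Yet $T(M)=J/J^2\ne0$. So of the two Tor conditions in Theorem B, the first is redundant and the second is not.

## 3. Comparison with the earlier proof

The simplification comes from two changes.

First, we maximize the annihilator of a *test module*, where [HNS] inducts on the *base ring*. The data $R$, $A$, $M$ and the functor $T$ never change. In [HNS], the induction gives flatness over a quotient of $A$, which must then be converted into Tor-vanishing over $A$. Here that vanishing is statement (1), which holds by the choice of $N$. The conversion is where [HNS] uses the hypothesis $\mathrm{Tor}_1^A(M,A/\mathfrak pA)=0$, and this explains why we can drop it.

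Second, the single sequence (2) replaces the separate arguments for Theorems B and C. Its left half reduces (b) to (a), and its right half finishes the proof.

| Ingredient in the proof of [HNS, Theorem 4.1] | In §2 |
|---|---|
| The local flatness criterion and a variant (Lemmas 2.4, 2.5) | Not needed |
| Proof that the hypotheses pass to quotients of $R$ (Theorem 4.3, Step 1) | Not needed |
| An intermediate theorem with hypotheses on all ideals of $R$ (Theorem 4.3) | Not needed |
| Two noetherian inductions and a filtration by products of primes | One maximal annihilator |
| Vanishing of higher Tor for noetherian $A$ (Lemma 4.5) | Left half of (2) |
| A diagram comparing Tor sequences with those of the generic fiber | Right half of (2) |

A reader who wants only Theorem A needs even less. In that case $B=B_{\rm tf}$, so Step 3 and the passage from $N$ to $N_{\rm tf}$ can be omitted. The separate proof in [HNS, §3] uses flat resolutions, change of rings for all $\mathrm{Tor}_i$, induction on dimension and five cases.

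Some ingredients are not new. Splitting off the torsion and taking a presentation over $B_{\rm tf}$ come from the proof of [HNS, Theorem 4.3]. The device of an endomorphism that is both zero and surjective appears, for a $\mathrm{Tor}_2$, in [HNS, Lemma 4.5]. Showing that a maximal counterexample is prime and then multiplying by $s$ is a classical technique. See [HT, §2] for a recent use with complexes of $R$-modules and all higher homology groups.

## 4. The application to group schemes

In this section $\otimes$ means $\otimes_R$, and *finite* means finitely generated over $R$.

Let $f:G'\to G$ be a homomorphism of flat affine group schemes over $R$. Let $\varphi:L\to L'$ be the corresponding map of Hopf algebras, where $L=R[G]$ and $L'=R[G']$. Write $\Delta$ and $\varepsilon$ for the comultiplication and counit of $L$, and $\varepsilon'$ for the counit of $L'$.

Representations of $G$ are $L$-comodules $(V,\rho_V)$. The restriction functor $f^*$ keeps the module $V$ and replaces $\rho_V$ by $(1\otimes\varphi)\rho_V$.

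**Theorem 2** ([HNS, Theorems 1.3 and 7.1]). *The following are equivalent.*

* **(i)** *$f$ is faithfully flat.*
* **(ii)** *$1\otimes\varphi:E\otimes L\to E\otimes L'$ is injective for every $R$-module $E$.*
* **(iii)** *On finite representations, $f^*$ is fully faithful and its essential image is stable under subobjects.*

We use three classical facts, on which [HNS] also relies.

* A flat ring map $C\to D$ is faithfully flat if and only if it is surjective on spectra. In that case $Y\to Y\otimes_CD$ is injective for every $C$-module $Y$ [Mat, Theorems 7.3 and 7.5].
* Over a field, a commutative Hopf algebra is faithfully flat over every Hopf subalgebra [Wat, §14.1].
* For a flat coalgebra over a noetherian ring, kernels of comodule maps are subcomodules, and every element of a comodule lies in a finite subcomodule [Ser, §1.3 and Proposition 2].

**Proof.** (i)⇒(ii). Apply the first fact to $\varphi$ and $Y=E\otimes L$.

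(ii)⇒(i). Each $\varphi\otimes k(\mathfrak p)$ is injective, hence faithfully flat by the second fact. So $f$ is flat by Theorem A. It is surjective because it is surjective on each fiber over $\operatorname{Spec}R$.

(ii)⇒(iii). Faithfulness is clear. Let $h:V\to W$ be an $L'$-comodule map between $L$-comodules. The maps $\rho_Wh$ and $(h\otimes1)\rho_V$ agree after composition with the injection $W\otimes L\to W\otimes L'$. So they are equal, and $f^*$ is full.

Now let $W$ be an $L'$-subcomodule of an $L$-comodule $V$. The composite

$$W\to (V/W)\otimes L\hookrightarrow (V/W)\otimes L'$$

induced by $\rho_V$ is zero, so the first map is zero. Thus $\rho_V(W)\subset W\otimes L$, and $W$ is an $L$-subcomodule.

(iii)⇒(ii). Give $E\otimes L$ the coaction $1\otimes\Delta$, and give $E\otimes L'$ the analogous $L'$-coaction. Then $1\otimes\varphi$ is a map of $L'$-comodules. Let $x$ lie in its kernel. Choose a finite $L$-subcomodule $V\subset E\otimes L$ containing $x$, and put

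$$W=\ker(V\to E\otimes L').$$

This is a finite $L'$-subcomodule of $V$ containing $x$. By (iii), $W\cong f^*W_0$ for some finite $L$-comodule $W_0$. By fullness, the resulting map $W_0\to V$ is a map of $L$-comodules. So its image $W$ is an $L$-subcomodule, and $(1\otimes\Delta)(x)\in W\otimes L$.

Since $\varepsilon=\varepsilon'\varphi$, the map $1\otimes\varepsilon$ vanishes on $W$. Therefore

$$x=(1\otimes\varepsilon\otimes1)(1\otimes\Delta)(x)=0. \qquad ∎$$

The proofs of (ii)⇒(i) and (ii)⇒(iii) essentially follow [HNS]. The counit argument in (iii)⇒(ii) is taken from Hai [Hai, Proposition 2.7], who assumed stability under subobjects for *all* comodules and asked whether finite ones suffice [Hai, Remark 2.8]. This was answered in [HNS, Theorem 7.3] using a fiber criterion for purity, induction on dimension, integral models of comodules and the case of a field. Intersecting the kernel with one finite subcomodule, as above, makes all four unnecessary.
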